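# The equational theory of ideals is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ideals of a ring can be added, intersected, multiplied and divided, and it was from this arithmetic that Ward and Dilworth (1939) abstracted residuated lattices. We give an exponential-time algorithm that decides whether an identity in these operations holds for the ideals of every commutative ring. We also show that an identity which fails in some commutative ring fails in a finite one.

The proof applies equally to non-commutative rings, to algebras over a field, and to additive subgroups or subspaces in place of ideals. All these decision problems are PSPACE-hard, and those over a field are PSPACE-complete. Decidability for integral domains follows as well.

The earlier algorithms of Herrmann–Huhn and Hutchinson–Czédli handle sum and intersection only. In the other direction, the identities of ideals have no finite basis, and they become undecidable when the radical is added.

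## 1 Introduction

Dedekind [3] developed a calculus in which ideals, and more generally additive groups of numbers, are combined by sum, intersection, product and quotient. Its laws include the modular law and the identity
$$(I+J+L)(IJ+JL+LI)=(I+J)(J+L)(L+I).$$
Ward and Dilworth [20] took some laws of this calculus as axioms and so defined residuated lattices. These later became the algebraic semantics of substructural logics [6], with the quotient in the role of implication. Subspaces of algebras, under the same operations, have also been proposed as a semantics for the Lambek calculus [7].

Much is known about deciding identities in the abstract setting. Residuated lattices have a decidable equational theory [19, 6], and so do distributive residuated lattices [15]. Neither result applies to ideals, which form modular lattices that need not be distributive. Modularity is itself a source of undecidability. Freese [4] proved that the identities of modular lattices are undecidable, and the same follows for modular residuated lattices [13].

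For the concrete structures, the closest results date from the 1970s. Herrmann and Huhn [9] and Hutchinson and Czédli [12] decided the lattice identities of subgroups of abelian groups and of subspaces of vector spaces. This settles the identities of ideals that involve only sum and intersection.

To our knowledge, the decision problem for the full calculus has remained open, and its identities were not known to be recursively enumerable. There are two obstacles. Membership in $IJ$ is witnessed by a sum of products of unbounded length, so it is not a first-order condition. The quotient quantifies over a whole ideal, so a counterexample need not survive the passage to a finitely generated subring or to a finite factor ring.

We solve the problem by attaching to each identity a graded algebra of generic elements. The identity is then decided by linear algebra in finitely many homogeneous components. The main point is that a generic element of $IJ$ may be written as a *single* product. The grading ensures that whatever is derived from that product remains true for a sum of products.

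Several ingredients have precedents. We split elements of sums as in [12], and we adjoin a generic element for each denominator as in Buszkowski's models of the Lambek calculus [2]. Our generators record their own history, like the places of an unfolded Petri net [18]. The construction terminates for the same reason as proof search without contraction [19].

Section 2 states the results and derives the main theorem from four lemmas. Section 3 constructs the generic algebra and proves the two central lemmas. Section 4 treats domains, finite bases and the radical. Section 5 proves the complexity bounds.

## 2 Preliminaries and Results

Throughout, $k$ is either $\mathbb Z$ or a field, and $\mathcal C$ is either the class of all $k$-algebras or the class of all commutative $k$-algebras. Algebras are associative and unital, so the $\mathbb Z$-algebras are the rings. We call an algebra *small* if it is finite (when $k=\mathbb Z$) or finite-dimensional (when $k$ is a field).

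**Definition 2.1 (Submodules and ideals).** For $R\in\mathcal C$, let $\operatorname{Sub}(R)$ be the set of $k$-submodules of $R$. It carries the constants $0$ and $\top=R$, the operations $+$ and $\cap$, and the operations
$$IJ=\operatorname{span}\{ab : a\in I,\ b\in J\},\qquad I/J=\{a: aJ\subseteq I\},\qquad J\backslash I=\{a: Ja\subseteq I\}.$$
The two-sided ideals form a subalgebra $\operatorname{Id}(R)$.

The algebra $\operatorname{Id}(R)$ is a residuated lattice with unit $\top$. When $R$ is commutative, both quotients equal the usual $(I:J)$.

**Definition 2.2 (Terms and validity).** *Terms* are built from variables $p$ by
$$t::= p\mid 0\mid\top\mid t+t\mid t\cap t\mid t\cdot t\mid t/t\mid t\backslash t .$$
The *size* $|t|$ is the number of nodes in the syntax tree of $t$. Given a valuation of the variables in $\operatorname{Sub}(R)$, we write $\|t\|$ for the value of $t$. The term $t$ *fails* in $R$ if $1\notin\|t\|$ for some valuation. It is *valid in $\mathcal C$* if it fails in no member of $\mathcal C$.

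Identities reduce to terms. The identity $s=s'$ holds in $\operatorname{Sub}(R)$ exactly when $(s/s')\cap(s'/s)$ does not fail in $R$. Let $s^\circ$ be obtained from $s$ by replacing each variable $p$ with $\top p\top$. The ideals are the submodules of the form $\top I\top$. Hence $s=s'$ holds in $\operatorname{Id}(R)$ exactly when $s^\circ=s'^\circ$ holds in $\operatorname{Sub}(R)$.

In Section 3 we attach to $\mathcal C$ and a term $t$ an ideal $K(t)$ of $k$. The construction involves choosing generators for certain modules. The following two lemmas hold for every such choice.

**Lemma 2.3.** *If $1\in K(t)$, then $t$ is valid in $\mathcal C$.*

**Lemma 2.4.** *If $1\notin K(t)$, then $t$ fails in a small member of $\mathcal C$.*

The next two lemmas are proved in Section 5.

**Lemma 2.5.** *Whether $1\in K(t)$ can be decided in time $2^{O(|t|^3)}$. If $k$ is a field, the answer is the same as over its prime field, and it can be found in polynomial space.*

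**Lemma 2.6.** *It is PSPACE-hard to decide whether an identity holds in $\operatorname{Id}(R)$ for all $R\in\mathcal C$.*

**Theorem 2.7.** *Let $E$ be the equational theory of $\{\operatorname{Id}(R):R\in\mathcal C\}$ or of $\{\operatorname{Sub}(R):R\in\mathcal C\}$.*

1. *An identity belongs to $E$ as soon as it holds for all small $R\in\mathcal C$.*
2. *$E$ is PSPACE-hard, and it is decidable in time $2^{O(n^3)}$ for identities of size $n$.*
3. *If $k$ is a field, then $E$ depends on $k$ only through its characteristic, and $E$ is PSPACE-complete.*

*Proof.* The reductions above are linear in size and work for each $R$ separately. By Lemmas 2.3 and 2.4, a term $t$ is valid if and only if $1\in K(t)$, and an invalid term fails in a small algebra. This proves (1). Lemma 2.5 gives the upper bounds and the dependence on the characteristic. Lemma 2.6 gives hardness for ideals, and $s\mapsto s^\circ$ transfers it to submodules. ∎

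The case of commutative rings deserves a separate statement.

**Theorem 2.8.** *It is decidable whether an identity in sum, intersection, product and quotient holds for the ideals of all commutative rings. It does so if and only if it holds for the ideals of all finite commutative rings.*

For $k=\mathbb Z$ we do not determine where the problem lies between PSPACE and EXPTIME. Section 4 adds one consequence and two limitations.

**Theorem 2.9.** *The equational theory of the ideals of integral domains is decidable.*

**Theorem 2.10.** *The equational theory of $\{\operatorname{Id}(R):R\in\mathcal C\}$ has no basis in finitely many variables.*

**Theorem 2.11.** *If the radical $\sqrt I$ is added to the operations, the equational theory of the ideals of commutative rings becomes undecidable.*

## 3 Generic algebra proofs

Fix a term $t$ of size $n$. A *node* is an occurrence of a subterm in $t$, and $|u|$ is the size of the subterm at the node $u$. Two nodes are *disjoint* if their subtrees have no node in common.

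Each node is *positive* or *negative*, and the root is positive. In a node $w/v$ or $v\backslash w$, the denominator $v$ has the sign opposite to that of its parent. Every other child has the sign of its parent.

We write out all clauses for $w/v$ only. Those for $v\backslash w$ are their mirror images, obtained by writing $dx$, $cx$, $g_ud$ and $g_ua$ for $xd$, $xc$, $dg_u$ and $ag_u$.

**Definition 3.1 (Tokens and monomials).** *Tokens* are formal expressions, each having a negative node as its *type*. A *monomial* is a word of tokens, taken up to permutation when $\mathcal C$ is the commutative class. The empty monomial is $\varepsilon$. The *weight* $|m|$ of a monomial $m$ is the sum of the sizes of the types of its tokens.

Tokens and reduction rules are generated together, as follows.

- For each positive node $w/u$ there is a token $g_u$ of type $u$.
- If $x$ has type $u_1+u_2$ or $u_1\cap u_2$, there are tokens $x^\ell,x^r$ of types $u_1,u_2$, with the rules
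$$x^\ell\to x,\qquad x^r\to x. \tag{R1}$$
- If $x$ has type $u_1u_2$, there are tokens $x^\ell,x^r$ of types $u_1,u_2$, with the rule
$$x^\ell x^r\to x. \tag{R2}$$
- If $x$ has type $w/v$, $d$ is an irreducible monomial and $1\le j\le 4^{|d|^2}$, there is a token $x[d,j]$ of type $w$, with the rule
$$x[d,j]\to xd. \tag{R3}$$

A *step* $m\to m'$ applies a rule to a factor of $m$. A monomial is *irreducible* if no rule applies to it.

Every step shortens the written expression, so reduction terminates. No token occurs in the left sides of two different rules. Hence two steps from $m$ with different results act on disjoint factors, and they can be performed in either order. It follows that $m$ reduces to a unique irreducible monomial $\overline m$, which we call its *degree*. Replacing a factor of $m$ by its degree does not change $\overline m$.

A monomial is *separated* if the types of its token occurrences are pairwise disjoint. In particular, no token is repeated in it. It is *separated from* a node $v$ if these types are also disjoint from $v$.

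**Lemma 3.2.**

1. *If $m\to m'$, then $|m|<|m'|$.*
2. *If $m\to m'$ and $m'$ is separated (from $v$), then so is $m$.*
3. *At most $4^{|m|^2}$ monomials reduce to $m$, counting $m$ itself.*

*Proof.* Undoing a step replaces a token $x$ by one or two tokens whose types are distinct children of the type of $x$. For (R3) it also deletes the factor $d$. This gives (1) and (2).

We prove (3) by induction on $s=|m|$. No rule has an empty right side, which settles $s=0$. Let $s\ge1$. A step ending in $m$ is specified by the following data:

- an occurrence of a token $x$ in $m$, for which there are at most $s$ choices;
- the side in (R1) or the factor $d$ in (R3), for which there are at most $2^s$ choices;
- in the case of (R3), the index $j$.

Put $l=|d|$ for (R3) and $l=0$ otherwise. There are $4^{l^2}$ choices of index, and the step starts from a monomial of weight at most $s-l-1$. Since $l^2+(s-l-1)^2\le(s-1)^2$, the number of monomials reducing to $m$ is at most
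$$1+s\,2^s\,4^{(s-1)^2}\le 4^{s^2}.\qquad\text{∎}$$

By (2), a monomial of separated degree is separated. Each of its factors also has separated degree, because the factor can be replaced by its degree.

Let $P$ be the $k$-algebra with the monomials as a basis. It is the free algebra in $\mathcal C$ on the tokens. For a degree $d$, let $P_d$ be the span of the monomials of degree $d$. Then
$$P=\bigoplus_dP_d,\qquad P_{d_1}P_{d_2}\subseteq P_{\overline{d_1d_2}},\qquad P_\varepsilon=k.$$
We write $a_d$ for the component of $a\in P$ in $P_d$. The module $P_d$ is free of rank at most $4^{|d|^2}$. As $k$ is a principal ideal domain, each of its submodules is generated by $4^{|d|^2}$ elements.

**Definition 3.3 (Goals).** A *goal* is a pair $(d,v)$, where $v$ is a positive node and $d$ is a degree separated from $v$. Its *height* is $|d|+|v|$, which is at most $n$. The goal $(d,v)$ *calls* the following pairs:

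- (C1) $(d,v_1)$ and $(d,v_2)$, if $v$ is $v_1+v_2$ or $v_1\cap v_2$;
- (C2) $(d_1,v_1)$ and $(d_2,v_2)$ for all degrees $d_1,d_2$ with $\overline{d_1d_2}=d$, if $v=v_1v_2$;
- (C3) $(dg_u,w)$, if $v=w/u$;
- (C4) $(d',v')$, whenever a monomial of degree $d$ contains a token $x[d',j]$ with $x$ of type $w'/v'$.

**Lemma 3.4.** *Every pair called by a goal is a goal of smaller height. Moreover, for any separated degree $d$, each pair $(d',v')$ described in (C4) is a goal of height less than $|d|$.*

*Proof.* The case (C1) is clear. In (C2), the monomial $d_1d_2$ has degree $d$, so it is separated from $v$ and has weight at most $|d|$. In (C3), $dg_u$ is irreducible because $g_u$ is not a factor of the left side of any rule. The nodes $u$ and $w$ are the children of $v$, and $|u|+|w|=|v|-1$.

In (C4), one application of (R3) gives a monomial of degree $d$ with the factor $xd'$. Thus $xd'$ is separated and $|x|+|d'|\le|d|$. The node $v'$ is a positive child of the type of $x$, so $d'$ is separated from $v'$ and $|v'|<|x|$. ∎

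**Definition 3.5 (The modules $K_{d,v}$).** By recursion on height, we define a submodule $K_{d,v}\subseteq P_d$ for each goal. We also choose generators $c(d,v,j)$, $1\le j\le4^{|d|^2}$, for it.

The *relators* of a token $x$ are the following homogeneous elements of $P$.

| type of $x$ | relators |
|---|---|
| $0$ | $x$ |
| $u_1\cap u_2$ | $x-x^\ell$ and $x-x^r$ |
| $u_1+u_2$ | $x-x^\ell-x^r$ |
| $u_1u_2$ | $x-x^\ell x^r$ |
| $w/v$ | $x[d,j]-x\,c(d,v,j)$, for each goal $(d,v)$ and each $j$ |

For a separated degree $d$, let $Z_d$ be the span of the elements $m\varrho m'$ of degree $d$, where $\varrho$ is a relator and $m,m'$ are monomials. By Lemma 3.4, this refers only to goals of height less than $|d|$. Now put
$$\begin{aligned}
K_{d,p}&=Z_d+\operatorname{span}\{x:\ x\text{ a token of degree }d\text{ whose type is an occurrence of }p\},\\
K_{d,0}&=Z_d,\qquad\qquad K_{d,\top}=P_d,\\
K_{d,v_1+v_2}&=K_{d,v_1}+K_{d,v_2},\\
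K_{d,v_1\cap v_2}&=K_{d,v_1}\cap K_{d,v_2},\\
K_{d,v_1v_2}&=Z_d+\sum_{\overline{d_1d_2}=d}K_{d_1,v_1}K_{d_2,v_2},\\
K_{d,w/u}&=\{a\in P_d:\ ag_u\in K_{dg_u,w}\}.
\end{aligned}$$
Each $K_{d,v}$ is defined from the modules and generators of the goals that $(d,v)$ calls. Finally, let $K(t)=K_{\varepsilon,t}\subseteq k$.

For example, let $t=(pq+pq')/(p(q+q'))$, and let $g$ be the token of the denominator. Modulo $Z_g$ we have
$$g\equiv g^\ell g^r\equiv g^\ell g^{r\ell}+g^\ell g^{rr}.$$
The two summands lie in $K_{g,pq}$ and $K_{g,pq'}$, so $1\in K(t)$.

The next lemma contains Lemma 2.3 as the case of the root. It cannot be proved by mapping $P$ homomorphically to a given algebra, since an element of $IJ$ need not be a single product. Instead, we interpret an element of degree $d$ as a function of the tokens of $d$. A factor $x^\ell x^r$ is interpreted by summing over a decomposition of the value of $x$. If $x^\ell$ occurs in $d$ without its partner, it is an independent argument.

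**Lemma 3.6.** *If $v$ is a positive node and $1\in K_{\varepsilon,v}$, then the subterm at $v$ is valid in $\mathcal C$.*

*Proof.* Fix $R\in\mathcal C$ and a valuation in $\operatorname{Sub}(R)$. For each negative node $u$ and each $a\in R$ we make the following choices.

- If $u=u_1+u_2$, write $a=\pi_u^\ell(a)+\pi_u^r(a)$. When $a\in\|u\|$, take the summands in $\|u_1\|$ and $\|u_2\|$ respectively.
- If $u=u_1\cap u_2$, put $\pi_u^\ell(a)=\pi_u^r(a)=a$.
- If $u=u_1u_2$, choose a finite list $L_u(a)$ of pairs $(y,z)$ with $a=\sum yz$. When $a\in\|u\|$, take the pairs in $\|u_1\|\times\|u_2\|$.

All monomials in this proof have separated degree, so none has a repeated token. An *assignment* for $m$ gives each token of $m$ a value in $R$. Let $\mathcal F(m)$ be the $k$-module of all functions from assignments for $m$ to $R$. Let $\Pi_m\in\mathcal F(m)$ be the function that multiplies the values in the order of $m$. For $f\in\mathcal F(m)$ and $f'\in\mathcal F(m')$, define $f\otimes f'\in\mathcal F(mm')$ by
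$$(f\otimes f')(\rho)=f(\rho|_m)\,f'(\rho|_{m'}).$$

*Evaluation.* By recursion on the weight of a separated degree $d$, we define a linear map $\langle\cdot\rangle:P_d\to\mathcal F(d)$. First, each step $m\to m'$ between monomials of degree $d$ induces a linear map $T:\mathcal F(m)\to\mathcal F(m')$. We display only the arguments affected by the step, and $u$ denotes the type of $x$:
$$\begin{aligned}
\text{(R1)}&&(Tf)(x=a)&=f\big(x^\ell=\pi_u^\ell(a)\big),\quad\text{and likewise for }x^r;\\
\text{(R2)}&&(Tf)(x=a)&=\sum_{(y,z)\in L_u(a)}f(x^\ell=y,\ x^r=z);\\
\text{(R3)}&&(Tf)(x=a,\ d'=\sigma)&=f\big(x[d',j]=a\cdot\langle c(d',v',j)\rangle(\sigma)\big).
\end{aligned}$$
In the last line, $u=w'/v'$ and $\sigma$ is an assignment for $d'$. By Lemma 3.4, $(d',v')$ is a goal with $|d'|<|d|$, so the right side is already defined.

Two different steps from one monomial affect disjoint sets of arguments. Performing them in either order therefore gives the same monomial and the same map. By induction on $|d|-|m|$, the composite $T_m:\mathcal F(m)\to\mathcal F(d)$ along a reduction of $m$ does not depend on the reduction. Put $\langle m\rangle=T_m\Pi_m$ and extend linearly.

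A step inside one factor of $mm'$ leaves the arguments of the other factor alone, and multiplication distributes over the sum in (R2). Thus
$$T_{mm'}(f\otimes f')=T_{\overline m\,m'}(T_mf\otimes f')=T_{m\,\overline{m'}}(f\otimes T_{m'}f'). \tag{1}$$
Since $\Pi_{mm'}=\Pi_m\otimes\Pi_{m'}$, it follows that
$$\langle ab\rangle=T_{d_1d_2}\big(\langle a\rangle\otimes\langle b\rangle\big)\qquad(a\in P_{d_1},\ b\in P_{d_2}) \tag{2}$$
whenever $\overline{d_1d_2}$ is separated.

*Relators.* Let $\varrho$ be a relator of separated degree, belonging to a token $x$ whose type is not $0$. We check that $\langle\varrho\rangle=0$. By our choices:

- for an intersection, $T\Pi_{x^\ell}=T\Pi_{x^r}=\Pi_x$;
- for a sum, $T\Pi_{x^\ell}+T\Pi_{x^r}=\Pi_x$;
- for a product, $T\Pi_{x^\ell x^r}=\Pi_x$.

Applying $T_x$ settles these three cases. For a quotient, let $c=c(d',v',j)$. Then $T\Pi_{x[d',j]}=\Pi_x\otimes\langle c\rangle$, and (1) gives
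$$\langle x[d',j]\rangle=T_{xd'}(\Pi_x\otimes\langle c\rangle)=\langle xc\rangle .$$
By (2), we also have $\langle m\varrho m'\rangle=0$ whenever $m\varrho m'$ has separated degree.

*Values.* Call an assignment *admissible* if it gives each token of type $u$ a value in $\|u\|$. For a submodule $I$ of $R$, call a function *$I$-valued* if it sends all admissible assignments into $I$. We prove by induction on height that
$$\langle a\rangle\text{ is }\|v\|\text{-valued for every goal }(d,v)\text{ and every }a\in K_{d,v}. \tag{3}$$

Fix a goal $(d,v)$. First, every map $T$ in degree $d$ sends $I$-valued functions to $I$-valued functions. To see this, suppose that the assignment on the left of one of the three defining formulas is admissible. Then so are those on the right. For (R1) and (R2) this holds by the choice of $\pi_u$ and $L_u$. For (R3), the induction hypothesis gives $\langle c(d',v',j)\rangle(\sigma)\in\|v'\|$. Since $a\in\|w'/v'\|$, the product lies in $\|w'\|$.

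Next, $\langle a\rangle$ is $0$-valued for all $a\in Z_d$. The only generators of $Z_d$ not yet treated are the monomials $mxm'$ with $x$ of type $0$. For these, $\Pi_{mxm'}$ is $0$-valued, and hence so is $\langle mxm'\rangle$.

Now distinguish cases according to $v$.

- The cases $0$ and $\top$ are now clear. The cases $+$ and $\cap$ follow directly from the induction hypothesis.
- Let $v=p$. If the type of a token $x$ of degree $d$ is an occurrence of $p$, then $\Pi_x$ is $\|p\|$-valued. Hence so is $\langle x\rangle$.
- Let $v=v_1v_2$. For $a\in K_{d_1,v_1}$ and $b\in K_{d_2,v_2}$, the function $\langle a\rangle\otimes\langle b\rangle$ is $\|v\|$-valued. By (2), so is $\langle ab\rangle$.
- Let $v=w/u$ and $a\in K_{d,v}$. As $dg_u$ is irreducible, (2) gives $\langle ag_u\rangle=\langle a\rangle\otimes\Pi_{g_u}$, and this function is $\|w\|$-valued. So for each admissible $\rho$ and each $b\in\|u\|$ we have $\langle a\rangle(\rho)\,b\in\|w\|$. That is, $\langle a\rangle(\rho)\in\|v\|$.

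This proves (3). For $d=\varepsilon$ and $a=1$ it says that $1\in\|v\|$. ∎

For the converse we factor $P$ by the relators and discard all but finitely many degrees. When $k=\mathbb Z$, we also reduce the coefficients modulo powers of an integer $e$. The exponent decreases as the weight increases, and this is what keeps the quotients under control.

*Proof of Lemma 2.4.* Let $Q$ be the least set of goals that contains $(\varepsilon,t)$ and is closed under calls. Let $D$ be the set of degrees $d$ such that, for some monomials $m,m'$, the degree $\overline{mdm'}$ occurs in a goal of $Q$. By Lemmas 3.2 and 3.4, both sets are finite and all members of $D$ are separated. Moreover, $\overline{mdm'}\in D$ implies $d\in D$.

*The choice of $e$.* For $(d,v)\in Q$ with $v=v_1\cap v_2$ or $v=w/u$, the module $K_{d,v}$ is the kernel of a linear map $\phi_{d,v}$. In the two cases this map is, respectively,
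$$P_d\to\frac{P_d}{K_{d,v_1}}\oplus\frac{P_d}{K_{d,v_2}},\quad a\mapsto(a,a),\qquad\qquad P_d\to\frac{P_{dg_u}}{K_{dg_u,w}},\quad a\mapsto ag_u .$$

If $k$ is a field, let $e=0$. If $k=\mathbb Z$, the proper ideal $K(t)$ is contained in $q\mathbb Z$ for some prime $q$. Let $e$ be a positive multiple of $q$ that annihilates the torsion subgroups of the cokernels of all the maps $\phi_{d,v}$. This is possible because there are finitely many cokernels and each is finitely generated. In both cases
$$1\notin K(t)+ek. \tag{4}$$
Writing $M$ for the codomain of $\phi=\phi_{d,v}$, we also have, for $i\ge1$,
$$\phi(a)\in e^{i+1}M\quad\Longrightarrow\quad a\in K_{d,v}+e^iP_d. \tag{5}$$
This is trivial if $e=0$. Otherwise let $\phi(a)=e^{i+1}b$. Then $b$ is a torsion element of the cokernel, so $eb=\phi(a')$ for some $a'$. Hence $a-e^ia'\in\ker\phi$.

*The algebra.* Put $N=\bigoplus_dN_d$, where
$$N_d=\begin{cases}Z_d+e^{\,n+1-|d|}P_d&\text{if }d\in D,\\ P_d&\text{otherwise.}\end{cases}$$
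We check that $N$ is a two-sided ideal. Let $d^*=\overline{mdm'}$. If $d^*\notin D$, then $mN_dm'\subseteq N_{d^*}$ trivially. If $d^*\in D$, then $d\in D$, $mZ_dm'\subseteq Z_{d^*}$ and $|d|\le|d^*|$, which give the same inclusion.

Let $A$ be the factor algebra of $P$ by $N$. It is a small member of $\mathcal C$. Every relator lies in $N$, since it is homogeneous. We identify the submodules of $A$ with the submodules of $P$ that contain $N$. Consider the valuation
$$\|p\|=N+\operatorname{span}\{x:\ x\text{ a token whose type is an occurrence of }p\}.$$
We prove two statements by simultaneous induction on the size of the node.

- (a) If $u$ is negative, then every token of type $u$ lies in $\|u\|$.
- (b) If $(d,v)\in Q$ and $a\in\|v\|$, then $a_d\in K_{d,v}+e^iP_d$, where $i=n+1-|d|-|v|\ge1$.

*Proof of (a).* This is clear if $u$ is a variable or $\top$. If $u$ is $0$, a sum, an intersection or a product, it follows from the relators and the induction hypothesis.

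Let $x$ have type $w/v$, and let $a\in\|v\|$. We must show that $xa\in\|w\|$, and we do so for each $xa_d$ separately. If $\overline{xd}\notin D$, then $xa_d\in N$.

Otherwise some monomial $mxdm'$ has the degree of a goal in $Q$. The monomial $m\,x[d,1]\,m'$ has the same degree, so $(d,v)\in Q$ by (C4). Statement (b) for $v$ now gives
$$a_d=\sum_j\lambda_j\,c(d,v,j)+e^{\,n+1-|d|-|v|}\,b\qquad(\lambda_j\in k,\ b\in P_d).$$
Each $x\,c(d,v,j)$ is congruent modulo $N$ to $x[d,j]$, which lies in $\|w\|$ by (a) for $w$. For the last summand, note that $|\overline{xd}|\ge|x|+|d|>|v|+|d|$. Therefore $e^{\,n+1-|d|-|v|}xb\in N$, and so $xa_d\in\|w\|$.

*Proof of (b).* If $v$ is a variable, $0$ or $\top$, this follows from the definitions. Every goal called by $(d,v)$ lies in $Q$ and has smaller height. So the induction hypothesis for a positive child of $v$ holds with an exponent of at least $i+1$.

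- If $v=v_1+v_2$, add the conclusions for $v_1$ and $v_2$.
- If $v=v_1\cap v_2$, those conclusions give $\phi_{d,v}(a_d)\in e^{i+1}M$, and (5) applies.
- Let $v=v_1v_2$. Modulo $N_d$, the element $a_d$ is a sum of products $b_{d_1}b'_{d_2}$ with $b\in\|v_1\|$, $b'\in\|v_2\|$ and $\overline{d_1d_2}=d$. Each such product lies in $K_{d_1,v_1}K_{d_2,v_2}+e^iP_d$. Also $N_d\subseteq Z_d+e^iP_d$.
- Let $v=w/u$. By (a) for $u$, we have $ag_u\in\|w\|$. The map $d'\mapsto d'g_u$ is an injection from degrees to degrees, so the component of $ag_u$ in degree $dg_u$ is $a_dg_u$. By (b) for $w$, it lies in $K_{dg_u,w}+e^{i+1}P_{dg_u}$. Now (5) applies.

This completes the induction. If $1\in\|t\|$, then (b) for the goal $(\varepsilon,t)$ gives $1\in K(t)+ek$, contrary to (4). Hence $t$ fails in $A$. ∎

## 4 Domains, finite bases and the radical

*Proof of Theorem 2.9.* We first show that every commutative ring $A$ is the image of a domain under a homomorphism whose kernel $N$ satisfies $N^2=N\ne0$.

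Start with a surjection $B_0\to A$ with nonzero kernel, where $B_0$ is a polynomial ring over $\mathbb Z$. Given $B_i\to A$, form $B_{i+1}$ by adjoining commuting elements $y_a,z_a$ with $y_az_a=a$, for every nonzero $a$ in the kernel. The ring $B_{i+1}$ is spanned over $B_i$ by the monomials that contain no product $y_az_a$. The substitution $z_a\mapsto ay_a^{-1}$ sends these to linearly independent Laurent polynomials over $B_i$. So $B_{i+1}$ is a domain containing $B_i$. Extend the map to $A$ by $y_a,z_a\mapsto0$. The union $B$ of the $B_i$ is as required.

If ideals $I,J$ of $B$ contain $N$, then so does $IJ$. Taking preimages therefore embeds $\operatorname{Id}(A)$ into the nonzero ideals of $B$, preserving everything except the constant $0$. Thus an identity without $0$ holds for the nonzero ideals of all domains if and only if it holds for the ideals of all commutative rings. This is decidable by Theorem 2.8.

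For an arbitrary identity, consider separately each choice of the variables that take the value $0$. In a domain, a term without $0$ takes nonzero values at nonzero ideals, and $0/J=0$ for $J\ne0$. We also have $I/0=\top$, $0+I=I$ and $0\cap I=0\cdot I=0$. So each side of the identity simplifies to $0$ or to a term without $0$. If both sides become $0$, this case holds, and if exactly one does, it fails. The remaining case was decided above. ∎

The other two theorems transfer known results on lattices to ideals. The first uses Haiman's lattices [8], following the method of Freese and Lipparini [5]. We need the following facts, which are also stated in [5, §3]. Let $\mathbb F$ be a field with more than two elements, and let $m\ge3$. Then there is a bounded lattice $H_m(\mathbb F)$ with two properties:

- it violates an identity that holds in all lattices of permuting equivalence relations, and hence in all ideal lattices;
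- each of its sublattices with fewer than $m$ generators embeds in the subspace lattice of an $\mathbb F$-vector space.

*Proof of Theorem 2.10.* For a lattice $L$ with bounds $0$ and $1_L$, form $L^*$ by adding a new top element $\top$. Make $\top$ the unit of multiplication, and put $ab=0$ for $a,b\in L$. Let $b/a=a\backslash b$ be $\top$ if $a\le b$, be $b$ if $a=\top$, and be $1_L$ otherwise.

An embedding $L\to L'$ that preserves the bounds extends to an embedding $L^*\to L'^*$. If $L$ is the subspace lattice of $V$, then $L^*\cong\operatorname{Id}(\mathbb F\oplus V)$, where $V^2=0$.

Let $\Sigma$ be a set of identities of the theory in $r\ge1$ variables. Choose $\mathbb F$ as above so that it is a $k$-algebra, and let $H=H_{r+3}(\mathbb F)$. Any $r$ elements of $H^*$ lie in $L^*$ for some sublattice $L$ that contains the bounds of $H$ and has at most $r+2$ generators. This $L$ embeds in a subspace lattice. After passing to an interval, we may assume that the embedding preserves the bounds. Hence $L^*$ satisfies $\Sigma$, and so $H^*$ satisfies $\Sigma$. But $H^*$ violates an identity of ideals, so $\Sigma$ is not a basis. ∎

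The second transfer uses the theorem of Hutchinson [11] and Lipshitz [16], in the following form. Given lattice terms $r_i,s_i,r,s$, it is undecidable whether the implication
$$r_1\subseteq s_1,\ \dots,\ r_m\subseteq s_m\quad\Longrightarrow\quad r\subseteq s \tag{6}$$
holds in the subgroup lattices of all abelian groups.

*Proof of Theorem 2.11.* We show that (6) holds in all these lattices if and only if
$$(s_1/r_1)\cap\dots\cap(s_m/r_m)\subseteq\sqrt{s/r} \tag{7}$$
holds for the ideals of all commutative rings. An inclusion can be written as an identity, so this suffices.

Suppose that (6) fails for some subgroups of an abelian group $V$. These subgroups are ideals of the ring $\mathbb Z\oplus V$ with $V^2=0$. The left side of (7) is then the whole ring, and the right side is proper.

Conversely, assume (6). Fix ideals of a commutative ring $R$, and let $h$ lie in the left side of (7). Send each ideal $I$ to the localization at $h$ of the module $I^{\mathbb N}$. This is a lattice homomorphism into a subgroup lattice. Since $h\|r_i\|\subseteq\|s_i\|$, the images satisfy the premises of (6), and hence its conclusion. So every sequence in $\|r\|^{\mathbb N}$ is sent into $\|s\|^{\mathbb N}$ by some power of $h$.

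If $h$ were not in the right side of (7), we could choose $a_j\in\|r\|$ with $h^ja_j\notin\|s\|$ for every $j$. No power of $h$ sends the sequence $(a_j)$ into $\|s\|^{\mathbb N}$, a contradiction. ∎

## 5 Proofs of Lemma 2.5 and Lemma 2.6

**Lemma 2.5 (Restated).** *Whether $1\in K(t)$ can be decided in time $2^{O(|t|^3)}$. If $k$ is a field, the answer is the same as over its prime field, and it can be found in polynomial space.*

*Proof.* By Lemmas 2.3 and 2.4, the answer does not depend on the choice of generators. It suffices to compute $K_{d,v}$ for the goals in the set $Q$ from the proof of Lemma 2.4.

*Listing the monomials.* By Lemma 3.2, a goal calls at most $2^{O(n^2)}$ goals. Chains of calls have length at most $n$, so $|Q|\le2^{O(n^3)}$.

Every monomial whose degree occurs in $Q$ is obtained from $\varepsilon$ by $O(n^2)$ moves. A move undoes a step, passes to a factor, or appends a token $g_u$. Each move is described by $O(n^2)$ bits, and it at most doubles the written length, up to an additive $O(n^2)$. In the commutative case we write the tokens in the order of their types, which are distinct.

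The list of all goals in $Q$, together with all monomials of their degrees, therefore has length $2^{O(n^3)}$. A direct search produces it in time $2^{O(n^3)}$. Each bit of the list can also be computed in polynomial space. For this, enumerate the sequences of moves, from which any symbol of the resulting monomial can be recovered.

*The linear algebra.* We treat the goals in $n$ rounds, in order of height. Unless $v$ is an intersection or a quotient, Definition 3.5 gives $2^{O(n^2)}$ spanning vectors for $K_{d,v}$, formed from earlier generators. In the two remaining cases, $K_{d,v}=\{b:(0,b)\in L\}$ for an explicitly spanned module $L$:

- For $v=v_1\cap v_2$, the module $L$ is spanned by the pairs $(c,c)$ and $(c',0)$. Here $c$ and $c'$ range over the generators of $K_{d,v_1}$ and $K_{d,v_2}$.
- For $v=w/u$, it is spanned by the pairs $(mg_u,m)$ and $(c,0)$. Here $m$ ranges over the monomials of degree $d$, and $c$ over the generators of $K_{dg_u,w}$.

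All vectors have $2^{O(n^2)}$ coordinates.

Let $k=\mathbb Z$. One Hermite normal form computation gives a basis of $K_{d,v}$, which we pad with zeros. This takes polynomial time [14]. If a subgroup of $\mathbb Z^\nu$ is spanned by vectors with entries bounded by $C$, then Cramer's rule bounds the entries of its Hermite normal form by $(\nu C)^{O(\nu)}$. Each round therefore multiplies the bit length of the entries by at most $2^{O(n^2)}$. After $n$ rounds the bit length is at most $2^{O(n^3)}$, and so is the total time.

Let $k$ be a field. Sums, products, intersections and preimages of subspaces commute with extension of scalars. So all generators can be chosen over the prime field, and we may assume that $k$ is $\mathbb Q$ or $\mathbb F_p$.

Over these fields, selecting a basis from a spanning list and finding a basis of a kernel reduce to computing ranks and determinants. These tasks lie in NC [1, 17], so they can be done in polynomial time and also in polylogarithmic space. Over $\mathbb Q$ we use the integer kernel vectors given by Cramer's rule, so the bound on bit lengths is as before. This gives the time bound.

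Each round now transforms a string of length $2^{O(n^3)}$ using space polynomial in $n$. We compose the $n$ rounds by recomputing input bits whenever they are needed. The total space is polynomial. ∎

The lower bound adapts the argument of Horčík and Terui [10], who derive PSPACE-hardness from the disjunction property.

**Lemma 2.6 (Restated).** *It is PSPACE-hard to decide whether an identity holds in $\operatorname{Id}(R)$ for all $R\in\mathcal C$.*

*Proof.* Let $\mathbb F=k$ if $k$ is a field, and $\mathbb F=\mathbb Q$ otherwise. Call a term *good* if it takes the value $\top$ under every valuation by ideals of a commutative $\mathbb F$-algebra. Substitution instances of good terms are good.

If $s+s'$ is good, then $s$ or $s'$ is good. To see this, apply Section 3 to the term $s^\circ+s'^\circ$ and the class of commutative $\mathbb F$-algebras. Lemma 2.4 gives $1\in K_{\varepsilon,s^\circ}+K_{\varepsilon,s'^\circ}$. Both summands are subspaces of $\mathbb F$, so one of them contains $1$. Now Lemma 3.6 applies.

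Consider a quantified Boolean formula $Q_mX_m\cdots Q_1X_1\,\psi$, where $\psi$ is built from literals by $\wedge$ and $\vee$. Put $\Phi_i=Q_iX_i\cdots Q_1X_1\,\psi$. Obtain $\alpha_0$ from $\psi$ by replacing $X_i,\neg X_i,\wedge,\vee$ with $p_i,p_i',\cap,+$. Using fresh variables $q_i$, define
$$\alpha_i=\begin{cases}\alpha_{i-1}/(p_i+p_i')&\text{if }Q_i=\forall,\\ (q_i/\alpha_{i-1})\backslash(q_i/p_i+q_i/p_i')&\text{if }Q_i=\exists.\end{cases}$$
The size of $\alpha_m$ is linear in that of $\Phi_m$.

Let $\sigma$ be a truth assignment to $X_{i+1},\dots,X_m$. Put $E_\sigma=\top\, l_m\cdots l_{i+1}$, where $l_j\in\{p_j,p_j'\}$ stands for the literal that $\sigma$ makes true. For a term $\alpha$, let $\alpha^\sigma$ result from substituting $\top$ for each $l_j$ and $0$ for the other member of each pair. We prove by induction on $i$:

- (i) If $\sigma$ satisfies $\Phi_i$, then $E_\sigma\subseteq\alpha_i$ holds for the ideals of every ring.
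- (ii) If $\alpha_i^\sigma$ is good, then $\sigma$ satisfies $\Phi_i$.

For $i=0$, (i) holds because a product of ideals is contained in each factor. Statement (ii) holds because $+$ and $\cap$ act on $0$ and $\top$ as the Boolean operations.

Let $Q_i=\forall$. For (i), the induction hypothesis gives $E_\sigma p_i\subseteq\alpha_{i-1}$ and $E_\sigma p_i'\subseteq\alpha_{i-1}$, so $E_\sigma\subseteq\alpha_i$. For (ii), substitute $(\top,0)$ and $(0,\top)$ in turn for $(p_i,p_i')$, and use $I/\top=I$.

Let $Q_i=\exists$. For (i), suppose that making $X_i$ true satisfies $\Phi_{i-1}$, the other case being symmetric. Then $E_\sigma p_i\subseteq\alpha_{i-1}$, so $(q_i/\alpha_{i-1})E_\sigma\subseteq q_i/p_i$. Hence $E_\sigma\subseteq\alpha_i$.

For (ii), substitute $\beta=\alpha_{i-1}^\sigma$ for $q_i$. Since $\beta/\beta=\top$, the term $\beta/p_i+\beta/p_i'$ is good. Hence one summand is good, say $\beta/p_i$. Substituting $(\top,0)$ for $(p_i,p_i')$ and using the induction hypothesis shows that making $X_i$ true satisfies $\Phi_{i-1}$.

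Now take $i=m$. The class $\mathcal C$ contains all commutative $\mathbb F$-algebras. So $\Phi_m$ is true if and only if $\alpha_m=\top$ holds in $\operatorname{Id}(R)$ for all $R\in\mathcal C$. ∎
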